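\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[Type II blow-up for nonlocal heat equations]{Type II blow-up for fully fractional and fractional heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct nonnegative solutions of
$$
(\partial_t+(-\Delta)^s)^\sigma u=u^p,\qquad x\in\R^N,\;0<t<T,\qquad 0<s,\sigma\le1,
$$
which blow up at a single point faster than the self-similar rate $(T-t)^{-\sigma/(p-1)}$. The family contains the fully fractional heat equation ($s=1$) and the fractional heat equation ($\sigma=1$). The construction covers every $p$ above the Joseph--Lundgren exponent of order $2s\sigma$, and it gives the exact rate and the profile of the singularity. For the fully fractional heat equation we obtain an unbounded sequence of rates. The proof uses only the Green function, and needs no extension problem, self-adjoint structure or explicit eigenfunctions.
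\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the speed at which nonnegative solutions of the problem with memory
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\mathcal{M}u=u^p,\qquad & (x,t)\in\R^N\times(0,T),\\
u=f,& (x,t)\in\R^N\times(-\infty,0],
\end{array}\right.
\end{equation}
become unbounded. Here $p>1$ and
$$
\mathcal{M}=(\partial_t+(-\Delta)^s)^\sigma,\qquad 0<s,\sigma\le1 .
$$
For $s=1$, $\sigma<1$ this is the fully fractional heat equation, whose blow-up theory was started by Ferreira and de Pablo \cite{FdP}. For $\sigma=1$, $s<1$ it is the fractional heat equation, and only $f(\cdot,0)$ matters. The scaling of the equation suggests the rate
\begin{equation}\label{typeI}
\|u(\cdot,t)\|_\infty\asymp(T-t)^{-\frac\sigma{p-1}} .
\end{equation}
Blow-up is of \emph{type I} if it is no faster than this, and of \emph{type II} otherwise. We show that type II blow-up occurs for every operator in the family.

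\medskip

{\sc The operator $\mathcal{M}$.} Let $K_t$ be the heat kernel of $(-\Delta)^s$. If $\sigma<1$, then
$$
\mathcal{M}u(x,t)=\frac1{|\Gamma(-\sigma)|}\int_0^\infty\Big(u(x,t)-\int_{\R^N}K_\tau(x-y)u(y,t-\tau)\,dy\Big)\frac{d\tau}{\tau^{1+\sigma}} .
$$
In all cases the Green function is
$$
G(x,t)=\frac{t^{\sigma-1}}{\Gamma(\sigma)}K_t(x)\one_{\{t>0\}} .
$$
Put $\alpha=2s\sigma$. On functions of $x$ alone $\mathcal{M}$ acts as $(-\Delta)^{\alpha/2}$, and for $\alpha<N$ the integral $\int G\,dt$ is the Riesz kernel $I_\alpha$ of that operator.

We call a datum \emph{admissible} if $f=G*\Xi$ for $t\le0$, with $0\le\Xi\in C_c^\infty(\R^{N+1})$. Then $f$ is smooth and bounded, it vanishes for very negative times, and $\mathcal{M}f=\Xi$. So $f$ meets all the requirements of \cite{FdP}. As in that paper, solutions are understood in the mild sense: $u$ is bounded up to every time $T'<T$ and
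\begin{equation}\label{mild}
u=G*\big(\mathcal{M}f\,\one_{\{t\le0\}}+u^p\,\one_{\{t>0\}}\big).
\end{equation}

\medskip

{\sc Previous results on blow-up.} For $u_t-\Delta u=u^p$, blow-up is of type I below the Sobolev exponent \cite{GK,Q}. For radial solutions, under suitable assumptions, this persists between the Sobolev and the Joseph--Lundgren exponents \cite{MM}. Above the latter, Herrero and Vel\'azquez \cite{HV} discovered type II blow-up; see also \cite{Co,Mi}.

For $s=1$, $\sigma<1$, the rate \eqref{typeI} was obtained in \cite{FdP} up to the Fujita exponent $1+\frac{2\sigma}{N+2(1-\sigma)}$. The universal estimate of Guo, Ouyang and Xie \cite{GOX} gives type I blow-up for $N\ge2$ and all $p<\frac{N+2\sigma}{N-2\sigma}$. Sire, Wei, Wu and Ye \cite{SWWY} classified the type I self-similar solutions up to and including that exponent. In the supercritical range, the closest result is due to Harada \cite{Ha}. He constructed type II solutions of the heat equation in a half-space with a nonlinear boundary flux, a local problem which corresponds to $\sigma=1/2$.

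For $\sigma=1$, $s<1$, see \cite{DSWW} for self-similar solutions when $s=1/2$, and \cite{CWZ} for type II blow-up at the critical exponent. We know of no previous example of supercritical type II blow-up for \eqref{P} apart from the cases $s=1$, $\sigma\in\{1/2,1\}$. The constructions in those cases rely on a self-adjoint operator in similarity variables and on its eigenfunctions, and no such structure is known when $s<1$.

\medskip

{\sc Joseph--Lundgren exponent.} For $0<\mu<N-\alpha$ one has the classical formula
\begin{equation}\label{Lambda}
I_\alpha*|x|^{-\mu-\alpha}=\frac{|x|^{-\mu}}{\Lambda(\mu)},\qquad
\Lambda(\mu)=2^\alpha\frac{\Gamma(\frac{\mu+\alpha}2)\Gamma(\frac{N-\mu}2)}{\Gamma(\frac\mu2)\Gamma(\frac{N-\alpha-\mu}2)} .
\end{equation}
The function $1/\Lambda$ is strictly log-convex by H\"older's inequality, and it is symmetric about $\frac{N-\alpha}2$. Hence $\Lambda'>0$ in $(0,\frac{N-\alpha}2)$. We assume throughout that
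\begin{equation}\label{JL}\tag{JL}
m:=\frac\alpha{p-1}<\frac{N-\alpha}2,\qquad p\,\Lambda(m)<\Lambda\Big(\frac{N-\alpha}2\Big).
\end{equation}
The first inequality says that $p$ is Sobolev supercritical. It provides the singular steady state
$$
U(x)=L|x|^{-m},\qquad L^{p-1}=\Lambda(m),\qquad U=G*U^p .
$$
The second says that $U$ is strictly stable, that is, $p$ is above the fractional Joseph--Lundgren exponent; see \cite{DDW}. For given $p$ and $\alpha$, condition \eqref{JL} holds in all large dimensions. It determines a unique $\gamma\in(m,\frac{N-\alpha}2)$ such that
$$
V:=pU^{p-1}=\Lambda(\gamma)|x|^{-\alpha}.\qquad\text{We set }\ \omega=\gamma-m .
$$

The rates can be guessed as in \cite{HV}. Near the origin a small perturbation $U-u$ should behave like $a(t)|x|^{-\gamma}$. This is comparable to $U$ when $|x|\approx a(t)^{1/\omega}$, and at that scale $U$ should give way to a regular steady state. If $a$ has a zero of order $k$ at $T$, that scale is much smaller than $(T-t)^{1/2s}$ exactly when $2sk>\omega$.

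\medskip

{\sc Blow-up rates.} Let $k$ be an integer such that
\begin{equation}\label{k}
2sk>\omega,\qquad\text{and, if } s<1,\quad 2sk<\gamma+2s .
\end{equation}
There is always such an integer, because $\gamma>\omega$. If $s=1$ there are infinitely many.

\begin{teo}\label{teo-BU}
Let $0<s,\sigma\le1$ and assume \eqref{JL} and \eqref{k}. There are $\e,c,C>0$ and an admissible radial datum whose solution blows up at $T=1$ and satisfies, for $0<t<T$,
\begin{equation}\label{bounds}
\|u(\cdot,t)\|_\infty\ge c\,r(t)^{-m},\qquad u(x,t)\le C\big(r(t)+\min\{|x|,1\}\big)^{-m},
\end{equation}
where $r(t)=\big(\e(T-t)^k\big)^{1/\omega}$. The origin is the only blow-up point, and the final profile satisfies $|x|^mu(x,T)\to L$ as $x\to0$.
\end{teo}

Since $mk/\omega>m/2s=\sigma/(p-1)$, this blow-up is of type II. Any other value of $T$ is obtained by scaling.

\begin{teo}\label{teo-rate}
Let $u$ be the solution constructed in Theorem \ref{teo-BU}. There is a bounded positive radial solution $\Phi$ of $\Phi=I_\alpha*\Phi^p$, with $\Phi=U-|x|^{-\gamma}+o(|x|^{-\gamma})$ at infinity, such that
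$$
r(t)^mu\big(r(t)x,t\big)\to\Phi(x)\qquad\text{uniformly in }\R^N\text{ as }t\to T .
$$
In particular
$$
\lim_{t\to T}\,(T-t)^{\frac{mk}{\gamma-m}}\|u(\cdot,t)\|_\infty=\e^{-m/\omega}\|\Phi\|_\infty .
$$
\end{teo}

Thus, under \eqref{JL}, no power of $T-t$ bounds the blow-up rate of all solutions of the fully fractional heat equation. For $s=\sigma=1$ we recover the rates of \cite{HV}. Two questions are left open. We say nothing about the range between the Sobolev and the Joseph--Lundgren exponents. And for $s<1$ we obtain only finitely many rates, because distant sources then have limited regularity in time.

We work in the original variables and impose finitely many vanishing conditions at the blow-up point, in the spirit of the gluing method \cite{dPMW}. Three observations replace the usual spectral analysis and barriers. First, by \eqref{JL} the linearized integral equation is a contraction for the weights $|x|^{-\mu}$ with $\mu$ slightly larger than $\gamma$. Second, zooming in at the blow-up point defines an operator with small essential spectral radius. A Lyapunov--Perron argument then leaves finitely many obstructions, and scale invariance shows that the memory datum can remove them all. Third, the nonlinear error has a sign, which closes the estimates in the region where it is not small. The steady state $\Phi$ is not used in the construction; it is obtained at the end.

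\medskip

{\sc Organization of the paper.} Section \ref{sec-lin} develops the linear theory around $U$. Theorem \ref{teo-BU} is proved in Section \ref{sec-bu} and Theorem \ref{teo-rate} in Section \ref{sec-rate}. The proofs of two lemmas on the Green function are in the Appendix. Unnumbered constants $c,C$ may change from line to line.

\section{Linearized problem}\label{sec-lin}

From now on we shift time, so that the datum is given for $t\le-1$ and blow-up occurs at $t=0$. All functions are Borel, radial in $x$, and evaluated at $x\ne0$. We write
$$
\begin{array}{c}
\rho=\max\{|x|,|t|^{1/2s}\},\qquad x_*=\min\{|x|,1\},\qquad\rho_*=\min\{\rho,1\},\\[1mm]
H=\{t\le0\},\qquad\Omega=\{-1<t\le0\},\qquad Q_R=H\cap\{\rho<R\},\qquad Q=Q_1 .
\end{array}
$$
The dilation $S_\lambda v(x,t)=v(\lambda x,\lambda^{2s}t)$ satisfies $S_\lambda(G*F)=G*(\lambda^\alpha S_\lambda F)$. We put $S=S_{1/8}$.

Since $\int\tau^\theta G(x,\tau)\,d\tau$ is a multiple of $I_{\alpha+2s\theta}$, we have
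\begin{equation}\label{moment}
\iint G(x-y,\tau)\,\tau^\theta|y|^{-\mu-\alpha}\,dy\,d\tau=C|x|^{-\mu+2s\theta},\qquad0\le2s\theta<\mu<N-\alpha .
\end{equation}
Also, by scaling,
\begin{equation}\label{ext}
G*\big(|x|^{-\beta-\alpha}\one_{\{|x|\ge\ell\}}\big)\le C\ell^{-\beta},\qquad\beta,\ell>0 .
\end{equation}
Fix $\mu_0\in(\gamma,\frac{N-\alpha}2)$ with $\mu_0-\gamma\le2s$. For $\gamma<\mu\le\mu_0$, sources will be measured by
$$
E_\mu=|x|^{-\mu-\alpha}(1+\rho)^{\mu-m/2}+\one_\Omega\le E_{\mu_0} .
$$
In $\Omega$ we have $E_\mu\asymp x_*^{-\mu-\alpha}$ and $G*E_\mu\le Cx_*^{-\mu}$. The second bound follows from \eqref{moment}, because $\rho(y,t-\tau)\le C(1+|y|+\tau^{1/2s})$ for $-1<t\le0$.

For $O\subset\R^{N+1}$ let $\cK_Ov=G*(\one_OVv)$, and let $\cK$ be this operator for $O=\R^{N+1}$.

\begin{lema}\label{lem-weights}
Let $\gamma<\mu\le\mu_0$ and $v=\sum_{n\ge0}\cK_O^ng$.
\begin{itemize}
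\item[(i)] If $|g|\le|x|^{-\mu}$ in $O$, then $|v|\le C|x|^{-\mu}$ in $O$, and $v$ is the only solution of $v=\cK_Ov+g$ with such a bound. If $0\le w\le\cK_Ow$ and $w\le C|x|^{-\mu}$ in $O$, then $w=0$ there.
\item[(ii)] For $O=\Omega$ the same holds with $x_*$ in place of $|x|$.
\item[(iii)] If $O=Q$, $|g|\le|x|^{-\mu_0}$ in $Q$ and $|g|\le1$ in $Q_{1/2}$, then $|v|\le C|x|^{-\mu}$ in $Q_{1/4}$.
\end{itemize}
\end{lema}

\begin{proof}
(i) By \eqref{Lambda}, $\cK|x|^{-\mu}=q_\mu|x|^{-\mu}$ with $q_\mu=\Lambda(\gamma)/\Lambda(\mu)<1$.

(ii) We have $V\le V|x|^{-\mu}+\Lambda(\gamma)$ and $G*e^{bt}=b^{-\sigma}e^{bt}$ for $b>0$. So $w=e^{bt}(1+b|x|^{-\mu})$ satisfies
$$
\cK w\le e^{bt}\big(\Lambda(\gamma)b^{-\sigma}+q_\mu(1+b)|x|^{-\mu}\big)\le\tfrac{1+q_\mu}2\,w
$$
for $b$ large. Finally, $w\asymp x_*^{-\mu}$ in $\Omega$.

(iii) Let $t_0=-2^{-2s}$. In $Q$ we have $|g|\le C|x|^{-\mu}+|x|^{-\mu_0}\one_{\{t\le t_0\}}$. By (i) it suffices to estimate
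$$
w=\sum_{n\ge0}\cK^n\big(|x|^{-\mu_0}\one_{\{t\le t_0\}}\big)\le C|x|^{-\mu_0}.
$$
Put $\chi(t)=(t-t_0)_+^\theta$ with $2s\theta=\mu_0-\mu$, the case $\mu=\mu_0$ being trivial. Then $\chi(t)\le\chi(t-\tau)+\tau^\theta$, and \eqref{moment} gives
$$
\chi w=\chi\,\cK w\le\cK(\chi w)+C|x|^{-\mu}.
$$
Iterating, $\chi w\le C|x|^{-\mu}$ in $H$. Since $\chi\ge c$ in $Q_{1/4}$, we are done.
\end{proof}

We denote by $\cG_OF=\sum_n\cK_O^n(G*F)$ the solution of
$$
v=G*(\one_OVv+F).
$$
The operator $\cG_O$ has a nonnegative kernel. It maps the bound $|x|^{-\mu-\alpha}$ into $C|x|^{-\mu}$, and $\cG_\Omega E_\mu\le Cx_*^{-\mu}$ in $\Omega$. We omit the subscript when $O=\R^{N+1}$.

\begin{lema}\label{lem-far}
Let $|\Theta|\le E_{\mu_0}$ in $H$, $\Theta=0$ in $Q_R$, and $R'<R$. In $Q_{R'}$ the function $G*\Theta$ is bounded together with all its derivatives if $s=1$, and together with $\nabla_x$, $D^2_x$ and $\partial_t$ if $s<1$. The bounds do not depend on $\Theta$.
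\end{lema}

The proof is in the Appendix.

We now describe how a solution behaves when we zoom in at the origin. Put
$$
\nu_k=2sk-\gamma .
$$
By \eqref{k} we can fix a noninteger $M>\max\{0,\nu_k\}$, with $M<2s$ if $s<1$. Let $\mathcal{P}$ be the span of the monomials $|x|^{2i}t^j$ with $2i+2sj<M$; these are just the constants if $s<1$. Define
$$
W=\rho^M\ \text{ in }Q_{1/2},\qquad W=|x|^{-\mu_0}\ \text{ in }Q\setminus Q_{1/2}.
$$
Let $\mathcal{B}$ be the Banach space of functions $g=P+w$ on $Q$ with $P\in\mathcal{P}$ and
$$
\|g\|_{\mathcal B}=|P|+\sup_Q|w|/W<\infty ,
$$
where $|P|$ is any norm on $\mathcal{P}$.

\begin{lema}\label{lem-compact}
Let $\gamma<\mu<\mu_0$. The functions $G*\Theta$ such that
$$
\Theta=0\text{ in }Q,\qquad|\Theta|\le|x|^{-\mu-\alpha}\text{ in }Q_2,\qquad|\Theta|\le E_{\mu_0}\text{ in }H
$$
form a relatively compact subset of $\mathcal{B}$. In particular, pointwise convergence of such functions implies convergence in $\mathcal{B}$.
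\end{lema}

\begin{proof}
By Lemma \ref{lem-far}, radial symmetry and Taylor's formula, $G*\Theta=P+w$ with $P$ bounded and $|w|\le C\rho^{M'}$ in $Q_{1/2}$, for some $M'>M$. Splitting $\Theta$ along $Q_2$ we also get $|w|\le C|x|^{-\mu}$ in $Q$. Hence $w/W$ is uniformly small near the origin, and near the axis $x=0$ in $Q\setminus Q_{1/2}$.

It remains to check equicontinuity in $Q_{1/2}$ and in $Q\cap\{|x|\ge\beta\}$ for each $\beta>0$. Lemma \ref{lem-far} covers the first set, and also the contribution of $H\setminus Q_2$ to the second. The contribution of $Q_2\cap\{|x|<\beta'\}$ tends to zero uniformly as $\beta'\to0$. What is left is the convolution of $G\in L^1_{loc}$ with uniformly bounded functions supported in $Q_2$.
\end{proof}

For $g\in\mathcal{B}$ put $v[g]=\sum_n\cK_Q^ng$. By Lemma \ref{lem-weights}(iii),
\begin{equation}\label{local}
|v[g]|\le C_\mu\|g\|_{\mathcal B}\,|x|^{-\mu}\quad\text{in }Q_{1/4},\qquad\gamma<\mu\le\mu_0 .
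\end{equation}
Define
$$
\cT g=S\Big(g+G*\big(\one_{Q\setminus Q_{1/8}}V\,v[g]\big)\Big),\qquad\text{so that}\quad Sv[g]=v[\cT g]\ \text{ in }Q .
$$
The second term of $\cT g$ equals $G*(\one_{Q_8\setminus Q}V\,Sv[g])$. It is a compact operator on $\mathcal{B}$, by \eqref{local} and Lemma \ref{lem-compact}. In the first term, $g\mapsto SP$ has finite rank and $g\mapsto Sw$ has norm at most $8^{-M}$.

Consequently, for each $\nu<M$ the spectrum of $\cT$ in $\{|\zeta|\ge8^{-\nu}\}$ consists of finitely many eigenvalues of finite algebraic multiplicity \cite[Chapter IV, \S5]{Ka}. Call $\nu<M$ \emph{regular} if none of them has modulus $8^{-\nu}$. In that case the Riesz projection $\Pi=\Pi_\nu$ for $\{|\zeta|>8^{-\nu}\}$ has finite rank, $\cT$ is invertible on its range, and for some $\varrho<1$
\begin{equation}\label{dich}
\|\cT^n(1-\Pi)\|\le C\varrho^n8^{-n\nu},\qquad\|\cT^{-n}\Pi\|\le C\varrho^n8^{n\nu},\qquad n\ge0 .
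\end{equation}

Let $v=\cG_OF$, where $O\supset Q$ and $F=0$ in $Q_{8^{-n}}$. We call
$$
g=S^n\Big(G*\big(F+\one_{O\setminus Q_{8^{-n}}}Vv\big)\Big)\Big|_Q
$$
the \emph{state of $v$ at level $n$}. Then $S^nv=v[g]$ in $Q$, and the state at level $n+1$ is $\cT g$. We write $g(F)$ for the state of $\cG F$ at level $0$. Note that
\begin{equation}\label{cov}
g(8^{-\alpha}SF)=\cT g(F).
\end{equation}

The free parameters of the construction are sources placed in the past. Let $\cD$ be the space of smooth radial functions with compact support in $\{x\ne0,\ t<-1\}$. The next lemma, also proved in the Appendix, describes their effect near the axis.

\begin{lema}\label{lem-axis}
There is $\eta>0$ with the following property. For $\xi\in\cD$, the function $\cG\xi$ is smooth for $x\ne0$ and satisfies $|\cG\xi|\le C|x|^{-\gamma}$. There is a smooth function $a_\xi(t)$, bounded with all its derivatives, such that
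$$
\big|\partial_t^j\big(\cG\xi-a_\xi(t)|x|^{-\gamma}\big)\big|\le C_j|x|^{-\gamma+\eta},\qquad j\ge0 .
$$
Moreover, $a_\xi^{(k)}(0)\ne0$ for some $\xi\in\cD$.
\end{lema}

We now fix a small $\theta>0$ and set, for the rest of the paper,
$$
\kappa=sk-\frac\omega2>0,\qquad\mu=\gamma+\theta\omega,\qquad b=2sk(1+\theta),\qquad q=\min\{p,2\}.
$$
We require
$$
\mu<\mu_0,\qquad\theta\omega\le\eta,\qquad\theta(\omega+\kappa)\le2s,\qquad q(1-\theta)\ge1+\theta ,
$$
and that the two numbers $\nu_-=\nu_k-\theta\kappa$ and $\nu_+=\nu_k+2\theta\kappa=b-\mu$ be regular. All this holds for every sufficiently small $\theta$.

The first proposition solves the linear equation with a prescribed order of vanishing at the origin. For sources on $H$ we use the norm
$$
\|F\|=\operatorname{ess\,sup}|F|/(E_\mu\rho_*^b).
$$

\begin{prop}\label{prop-inverse}
There are a finite-dimensional space $\cD_0\subset\cD$ and a bounded linear map $F\mapsto\xi_F\in\cD_0$ such that $\mathcal{R}F=\cG_\Omega(F+\xi_F)$ satisfies, in $\Omega$,
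\begin{align}
|\mathcal{R}F|&\le C\|F\|\,x_*^{-\mu}\rho_*^b,\label{two}\\
\mathcal{R}F&\le C\|F\|\,x_*^{-\mu}\rho_*^b\,(x_*/\rho_*)^{\theta\omega/2}\qquad\text{if }F\le0 .\label{one}
\end{align}
If $F_i\to F$ weakly-$*$, then $\mathcal{R}F_i\to\mathcal{R}F$ pointwise.
\end{prop}

\begin{proof}
Let $\nu=\nu_+$, $\Pi=\Pi_\nu$, $\mu'=\gamma+\theta\omega/2$ and $\|F\|\le1$.

\emph{Step 1: the obstruction.} Split $F=\sum_{j\ge0}F_j$, where $F_0$ is the part outside $Q$ and $F_j$ is the part in $Q_{8^{1-j}}\setminus Q_{8^{-j}}$. Let $g_j$ be the state of $\cG_\Omega F_j$ at level $j$. For $j\ge1$ we have $|F_j|\le C8^{-jb}|x|^{-\mu-\alpha}$. By Lemma \ref{lem-weights} and scaling, $g_j=G*\Theta_j$, where $\Theta_j=0$ in $Q$ and
$$
|\Theta_0|\le CE_\mu,\qquad|\Theta_j|\le C8^{-j\nu}|x|^{-\mu-\alpha}\quad(j\ge1).
$$
Thus $\|g_j\|_{\mathcal B}\le C8^{-j\nu}$, and by \eqref{dich} the series
$$
\mathcal{L}(F)=\sum_{j\ge0}\cT^{-j}\Pi g_j
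$$
converges uniformly in $F$. Weak-$*$ convergence of the sources gives pointwise convergence of the solutions and of the states. Lemma \ref{lem-compact} then shows that $\mathcal{L}$ is sequentially weak-$*$ continuous.

\emph{Step 2: estimates when $\mathcal{L}(F)=0$.} The state at level $n$ of $v_n=\cG_\Omega(F_0+\dots+F_n)$ is
$$
\sum_{j\le n}\cT^{n-j}g_j=\sum_{j\le n}\cT^{n-j}(1-\Pi)g_j-\sum_{j>n}\cT^{n-j}\Pi g_j .
$$
By \eqref{dich} its norm is at most $C8^{-n\nu}$. So in $Q_{8^{-n-1}}\setminus Q_{8^{-n-2}}$, estimate \eqref{local} gives
$$
|v_n|\le C8^{-n\nu}(8^n|x|)^{-\mu'}\le C|x|^{-\mu}\rho^b\,(|x|/\rho)^{\theta\omega/2}.
$$
The remainder $\cG_\Omega(F\one_{Q_{8^{-n}}})$ is bounded by $C8^{-nb}|x|^{-\mu}$, and it is nonpositive if $F\le0$ in $Q$.

\emph{Step 3: the obstruction can be removed.} Consider the finite-dimensional space
$$
\cY=\{\Pi(G*\Theta):\ \Theta=0\text{ in }Q,\ |\Theta|\le C|x|^{-\mu-\alpha}\text{ for some }C\}.
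$$
It is invariant under $\cT$, so $\cT\cY=\cY$. It contains $\Pi g_j$ for $j\ge1$. It also contains $\Pi g_0$, as we see by truncating $\Theta_0$ and using Lemma \ref{lem-compact}. Hence $\mathcal{L}(F)\in\cY$. We claim that $\mathcal{L}(\cD)=\cY$.

Given $\Theta$ as above, put $v=\cG_Q\Theta$ and $\widetilde F=\Theta-\one_{H\setminus Q}Vv$. Then $v=\cG\widetilde F$ in $H$ and $g(\widetilde F)=G*\Theta$. So $\cY$ consists of the vectors $\Pi g(\widetilde F)$, with $\widetilde F=0$ in $Q$ and $|\widetilde F|\le C|x|^{-\mu-\alpha}$.

Let $\cY_h$ be the subspace obtained from those $\widetilde F$ supported in $\{t<-h\}$. By Lemma \ref{lem-compact} the union of the $\cY_h$ is dense in $\cY$, so $\cY_h=\cY$ for some $h>0$. By \eqref{cov}, $\cY=\cT^n\cY_h\subset\cY_1$ for $n$ large.

Finally, let $\widetilde F$ be supported in $\{t<-1\}$ and put $F'=\widetilde F+\one_{H\setminus\Omega}V\cG\widetilde F$. Then $\cG\widetilde F=\cG_\Omega F'$, with the same state, so $\Pi g(\widetilde F)=\mathcal{L}(F')$. The source $F'$ vanishes in $\Omega$, and is therefore a weak-$*$ limit of a sequence in $\cD$. Thus $\mathcal{L}(\cD)$ is dense in $\cY$, which proves the claim.

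To conclude, choose $\cD_0\subset\cD$ such that $\mathcal{L}:\cD_0\to\cY$ is bijective, and define $\xi_F$ by $\mathcal{L}(F+\xi_F)=0$. Step 2, applied to $F+\xi_F$, gives \eqref{two} and \eqref{one} in $Q_{1/8}$. In the rest of $\Omega$, \eqref{two} follows from Lemma \ref{lem-weights}(ii). If $F\le0$, we have there $\mathcal{R}F\le\cG_\Omega\xi_F\le Cx_*^{-\mu'}$, which is \eqref{one}.
\end{proof}

The second proposition provides the leading term of the solution.

\begin{prop}\label{prop-mode}
There is $\xi_0\in\cD$ such that $\phi=\cG\xi_0$ satisfies, in $Q_2$,
\begin{equation}\label{mode}
\big|\,|x|^\gamma\phi-|t|^k\big|\le\tfrac1{16}|t|^{k+1}+C(|x|/\rho)^{\theta\omega}\rho^{2sk-\theta\kappa}.
\end{equation}
\end{prop}

\begin{proof}
Let $\Pi=\Pi_{\nu_-}$. The functional $J(\xi)=a_\xi^{(k)}(0)$ is nonzero on $\cD$, and $J(8^{-\alpha}S\xi)=8^{-\nu_k}J(\xi)$. Suppose that $J$ vanished whenever $\Pi g(\xi)=0$. By \eqref{cov} it would define a left eigenvector of $\cT$ on the invariant space $\Pi g(\cD)$, with eigenvalue $8^{-\nu_k}<8^{-\nu_-}$. This contradicts the definition of $\Pi$. So we can choose $\xi$ with $\Pi g(\xi)=0$ and $J(\xi)=(-1)^kk!$.

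Let $\phi=\cG\xi$ and $|x|<1/4$. By \eqref{dich} and \eqref{local},
$$
|\phi|\le C|x|^{\nu_-}\qquad\text{for }-|x|^{2s}\le t\le0 .
$$
Let $P_x(t)$ be the Taylor polynomial of degree $k-1$ of $\phi(x,\cdot)$ at $t=0$. Lemma \ref{lem-axis} gives
$$
|x|^\gamma(\phi-P_x)=|t|^k\big(1+O(|t|)+O(|x|^\eta)\big),\qquad t\le0 .
$$
The last two displays imply $|P_x|\le C|x|^{\nu_-}$ on $[-|x|^{2s},0]$. Since $P_x$ has degree at most $k-1$, for all $t\le0$ we get
$$
|P_x(t)|\le C|x|^{\nu_-}(\rho/|x|)^{2s(k-1)}=C|x|^{-\gamma}(|x|/\rho)^{2s-\theta\kappa}\rho^{2sk-\theta\kappa}.
$$
Recall that $\theta\omega\le\min\{\eta,2s-\theta\kappa\}$. Hence \eqref{mode} holds in $Q_{1/4}$, with some constant in place of $1/16$. It remains to replace $\phi$ by $\lambda^{-\nu_k}S_\lambda\phi$ with $\lambda$ small.
\end{proof}

\section{Blow-up}\label{sec-bu}

We look for a solution of the form $u=U-v$, with $v$ close to $\e\phi$. Let $r(t)=(\e|t|^k)^{1/\omega}$. The size of $v$ relative to $U$ is measured in $\Omega$ by
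$$
\psi=\e\,x_*^{-\omega}\rho_*^{2sk},\qquad\psi_0=\e\,x_*^{-\omega}|t|^k\le\psi .
$$
These functions satisfy
\begin{equation}\label{ident}
\e^{1+\theta}x_*^{-\mu}\rho_*^b=x_*^{-m}\psi^{1+\theta},\qquad(x_*/\rho_*)^\omega=\e\rho_*^{2\kappa}/\psi .
\end{equation}
Note that $\psi\le\e$ if $|x|\ge|t|^{1/2s}$. Hence $\psi=\psi_0=(r(t)/|x|)^\omega$ wherever $\psi>\e$. For $\delta>\e$ we define the \emph{core}
$$
D=\Omega\cap\{\psi\ge\delta\}=\Omega\cap\{|x|\le\ell(t)\},\qquad\ell(t)=\delta^{-1/\omega}r(t).
$$
We will choose a constant $A$ first, then $\delta$, and finally $\e$.

We begin by cutting off the past. Since $|\phi|\le C|x|^{-\gamma}$, there is a multiple $r_0$ of $\e^{1/\omega}$, with a fixed factor, such that $\e V|\phi|\le U^p/4$ for $|x|\ge r_0$. Take a smooth radial function $0\le\chi\le1$, compactly supported in $\{|x|>r_0\}\subset\R^{N+1}$, with $\chi=1$ on $\{|x|\ge2r_0,\ \rho\le\e^{-4/m}\}$. Put
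$$
F^0=\one_{\{t\le-1\}}(1-\chi)(U^p-\e V\phi).
$$
For $|x|\le2r_0$ we have $|F^0|\le C\e^{1+\theta}|x|^{-\mu-\alpha}$. In the rest of its support, $|F^0|\le CU^p\le C\e^2E_\mu$. Therefore $\|F^0\|\le C\e^{1+\theta}$.

The unknown is the nonlinear error $F$, which we seek in the set
$$
\mathcal{C}=\{F:\ F=0\text{ outside }\Omega,\ \ -A\,x_*^{-m-\alpha}\psi^{1+\theta}\le F\le0\text{ in }\Omega\}.
$$
By \eqref{ident}, $\|F\|\le CA\e^{1+\theta}$ on $\mathcal{C}$. To each $F\in\mathcal{C}$ we associate
$$
v=\e\phi+\mathcal{R}(F+F^0),\qquad y=x_*^mv .
$$
Propositions \ref{prop-inverse} and \ref{prop-mode}, together with \eqref{ident}, give in $\Omega$
\begin{align}
|y-\psi_0|&\le\tfrac{|t|}{16}\psi_0+C_0(\e\rho_*^\kappa)^\theta\psi^{1-\theta}+C_1(A+1)\psi^{1+\theta},\label{ya}\\
y&\le2\psi+C_0\psi^{1-\theta}+C_1\psi^{1+\theta}+C_1A\,\e^{\theta/2}\psi^{1+\theta/2}.\label{yb}
\end{align}
For $|x|\ge1$, where $\psi=\e$, we have simply used $|\phi|\le C$. The constants $C_0,C_1\ge1$ do not depend on $A$, $\delta$ or $\e$. In \eqref{yb}, which comes from the sign of $F$, the constant $A$ is multiplied by a small factor. This is what closes the fixed point in the core.

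Let
$$
\mathcal{N}(v)=(U-v)_+^p-U^p+Vv\ge0 .
$$
By Taylor's formula, and because $\mathcal{N}(v)\le Vv$ for $v\ge0$,
\begin{equation}\label{N}
\mathcal{N}(v)\le Cx_*^{-m-\alpha}\min\{|y|,|y|^q\}\qquad\text{if }y\ge-1 .
\end{equation}
Write $\widetilde v=v_+$ in $D$ and $\widetilde v=v$ in $\Omega\setminus D$.

\begin{prop}\label{prop-fixed}
There are $A,\delta>0$ such that, for all small $\e$, some $F\in\mathcal{C}$ satisfies $F=-\mathcal{N}(\widetilde v)$ in $\Omega$.
\end{prop}

\begin{proof}
Given $A$, take $\delta\le L/4$ such that
\begin{equation}\label{delta}
C_1(A+1)\delta^\theta\le\tfrac18,\qquad(C_0+1)\delta^{1-\theta}\le1 .
\end{equation}
Then take $\e<\delta$ such that $C_1A\e^{\theta/2}\le1$. By \eqref{yb},
$$
y\le C_2(\psi^{1-\theta}+\psi^{1+\theta})\qquad\text{in }\Omega ,
$$
and by \eqref{ya},
$$
y\ge-(C_0+1)\psi^{1-\theta}\ge-1\qquad\text{in }\Omega\setminus D .
$$
We now apply \eqref{N}, using the power $q$ where $\psi\le1$ and the power $1$ where $\psi>1$. Since $q(1-\theta)\ge1+\theta$, we obtain
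$$
0\le\mathcal{N}(\widetilde v)\le C_3\,x_*^{-m-\alpha}\psi^{1+\theta},
$$
with $C_2$ and $C_3$ independent of $A$. We choose $A=C_3$.

The map $F\mapsto-\mathcal{N}(\widetilde v)\one_\Omega$ then sends $\mathcal{C}$ into itself. In the weak-$*$ topology $\mathcal{C}$ is convex, compact and metrizable, and the map is continuous by Proposition \ref{prop-inverse} and dominated convergence. The Schauder--Tychonoff theorem gives a fixed point.
\end{proof}

Take this $F$, write $\xi=\xi_{F+F^0}$, and define
$$
\Xi=\chi\,(U^p-\e V\phi)-\e\xi_0-\xi\in C_c^\infty(\R^{N+1}).
$$
For $\e$ small, $\xi_0$ and $\xi$ are supported in a fixed compact subset of $\{\chi=1\}$, and $|\xi|\le\e$. Therefore
$$
0\le\Xi\le2U^p\one_{\{|x|>r_0\}} .
$$
By construction $v=G*\Sigma$, where $\Sigma=Vv+F$ in $\Omega$ and
\begin{equation}\label{past}
\Sigma=\e\chi V\phi+(1-\chi)U^p+\e\xi_0+\xi=U^p-\Xi\qquad\text{for }t\le-1 .
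\end{equation}
So $u=U-v$ satisfies
\begin{equation}\label{u}
u=G*(U^p-\Sigma),\qquad U^p-\Sigma=\begin{cases}\Xi&\text{if }t\le-1,\\(U-\widetilde v)_+^p+V(\widetilde v-v)&\text{in }\Omega .\end{cases}
\end{equation}
In particular $u\ge0$, and $U^p-\Sigma=u^p$ wherever $\widetilde v=v$. It remains to prove that $v\ge0$ in the core and that $u$ is bounded there. Both facts follow from an estimate of the influence of the exterior of $D$.

\begin{lema}\label{lem-ext}
If $\e$ is small, then at every point $(x,t)\in D$
$$
G*\big((U^p-\Sigma)\one_{H\setminus D}\big)\le C\ell(t)^{-m},\qquad G*\big(\Sigma\,\one_{H\setminus D}\big)\ge c\,\ell(t)^{-m},
$$
with $c,C>0$ independent of $\e$.
\end{lema}

\begin{proof}
Write $\ell=\ell(t)$. Only points $(x',t')$ with $t'\le t$ contribute, and for them $\ell(t')\ge\ell$. In $\Omega\setminus D$ the function $y$ is bounded, so $u^p$ and $|\Sigma|$ are at most $Cx_*^{-m-\alpha}$. Moreover $r_0\ge c\ell$. The first inequality follows from \eqref{ext} and $G*\one_\Omega\le C$.

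For the second, \eqref{ya} and \eqref{delta} show that, with $C_4=(4C_0)^{1/\theta}$,
\begin{equation}\label{ypos}
\tfrac12\psi\le y\le2\psi\qquad\text{wherever }C_4\e\le\psi\le\delta .
\end{equation}
Consider the box
$$
Z=\{2\ell\le|x'|\le3\ell,\ \ t-\ell^{2s}\le t'\le t\}.
$$
Since $2sk>\omega$, we have $\ell^{2s}\le(\e/\delta)^{2s/\omega}|t|$, so $t'/t$ is uniformly close to $1$ in $Z$. Thus $Z$ does not meet $D$, and $c\delta\le\psi\le\delta$ in $Z\cap\Omega$. There, \eqref{ypos} gives
$$
\Sigma=U^p-u^p\ge U^{p-1}v\ge cU^p .
$$
In $Z\setminus\Omega$ we have $|x'|^\gamma\phi\ge1/2$ by \eqref{mode}, and $\Sigma\ge cU^p$ follows from \eqref{past}. By scaling and the positivity of $G$,
$$
G*(\Sigma\one_Z)(x,t)\ge c\,\ell^{-m}.
$$

We now bound the negative part of $\Sigma$. In $\Omega\setminus D$ it vanishes unless $y<0$. By \eqref{ypos} this forces $\psi<C_4\e$, and hence $|x'|\ge c|t'|^{k/\omega}\ge c|t|^{k/\omega}$. By \eqref{ext} its contribution is at most
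$$
C|t|^{-mk/\omega}=C(\e/\delta)^{m/\omega}\ell^{-m}.
$$
For $t'\le-1$, \eqref{past} gives $\Sigma_-\le C\e|x'|^{-\gamma-\alpha}$, and by \eqref{mode} $\Sigma_-$ vanishes in $Q_2\cap\{|x'|\le c\}$. By \eqref{ext} and Lemma \ref{lem-far} this part contributes $O(\e)$. For $\e$ small, both contributions are absorbed by that of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo-BU}]
Fix $\e$ small enough for all of the above.

\emph{Step 1: $u\le\vartheta U$ in $D$ for some $\vartheta<1$.} By \eqref{u},
$$
u-\vartheta U=G*\big((1-\vartheta)(U^p-\Sigma)-\vartheta\Sigma\big).
$$
By Lemma \ref{lem-ext}, if $\vartheta$ is close to $1$, the contribution of $H\setminus D$ to this integral is nonpositive in $D$. In $D$ the integrand equals $U^p-\Sigma-\vartheta U^p$, that is,
$$
\begin{array}{ll}
u^p-\vartheta U^p\le U^{p-1}(u-\vartheta U)&\text{if }u\le U,\\[1mm]
(1-\vartheta)U^p+V(u-U)\le V(u-\vartheta U)\qquad&\text{if }u>U .
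\end{array}
$$
So $w=(u-\vartheta U)_+$ satisfies $w\le\cK_Dw$ and $w\le C|x|^{-\mu}$ in $D$. Lemma \ref{lem-weights}(i) gives $w=0$.

In particular $\widetilde v=v$ everywhere, and \eqref{u} becomes the integral equation \eqref{mild} for the admissible datum $G*\Xi$.

\emph{Step 2: $u\le C\ell(t)^{-m}$ in $D$.} By Lemma \ref{lem-ext},
\begin{equation}\label{inner}
u\le G*(\one_Du^p)+C\ell(t)^{-m}\qquad\text{in }D .
\end{equation}
Put $w_\beta=\ell(t)^{\beta-m}|x|^{-\beta}$ for $0<\beta<m$. This function is nondecreasing in $t$, and $w_\beta\ge\ell(t)^{-m}$ in $D$. Choose $\beta$ so close to $m$ that $\vartheta^{p-1}\Lambda(m)<\Lambda(\beta)$. By \eqref{Lambda}, the operator
$$
w\mapsto G*\big(\one_D(\vartheta U)^{p-1}w\big)
$$
maps $w_\beta$ and $U$ below fixed fractions of themselves. Since $u^p\le(\vartheta U)^{p-1}u$ and $u\le U$ in $D$, iteration of \eqref{inner} gives $u\le Cw_\beta$.

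If $p\beta>\alpha$, inserting this bound in \eqref{inner} improves it to $u\le Cw_{\beta'}$, where $\beta'=p\beta-\alpha$. Here $m-\beta'=p(m-\beta)$. After finitely many steps we reach $p\beta<\alpha$; if the case $p\beta=\alpha$ occurs, we increase $\beta$ slightly and continue. Then, for $t'\le t$ and $\ell=\ell(t)$,
$$
\one_Du^p(x',t')\le C\ell^{p(\beta-m)}|x'|^{-p\beta}\one_{\{|x'|\le\ell\}}+U^p(x')\one_{\{|x'|>\ell\}} .
$$
The Riesz potential of the right-hand side is at most $C\ell^{-m}$, which proves the step.

\emph{Step 3: conclusion.} Outside $D$ we have $u\le Cx_*^{-m}$. Together with Step 2 this gives the upper bound in \eqref{bounds}. Thus $u$ is bounded up to every negative time, and \eqref{u} extends it continuously to the axis for $t<0$. At $|x|=2\ell(t)$, \eqref{ypos} gives $y\le2\delta\le L/2$. So $u\ge U/2$ there, which is the lower bound in \eqref{bounds}.

Finally, $u$ is continuous in $\Omega\cap\{x\ne0\}$, by the argument of Lemma \ref{lem-compact}. At $t=0$ we have $\psi=\e|x|^{2\kappa}$ for $|x|<1$. So \eqref{ya} shows that $|x|^mu(x,0)=L-y\to L$ as $x\to0$.
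\end{proof}

\section{Blow-up rate}\label{sec-rate}

We identify the profile by rescaling at the size of the core. The contraction property of $\cK$ makes the limit unique, and uniqueness forces it to be stationary.

\begin{proof}[Proof of Theorem \ref{teo-rate}]
Let $t_n\uparrow0$ and $r_n=r(t_n)$, and define in $H$
$$
u_n(x,t)=r_n^m\,u\big(r_nx,\,t_n+r_n^{2s}t\big).
$$
The sources located outside $Q$ contribute a bounded function to $u$. Hence, by \eqref{bounds},
$$
u_n=G*\Theta_n+O(r_n^m)\quad\text{uniformly},\qquad0\le\Theta_n\le C(1+|x|)^{-m-\alpha}.
$$
Here $\Theta_n=u_n^p$ on the rescaled copy of $Q\cap\{t\le t_n\}$, and $\Theta_n=0$ elsewhere. These sets exhaust $H$. The functions $G*\Theta_n$ are locally equicontinuous. So a subsequence of $u_n$ converges locally uniformly in $H$, and by dominated convergence the limit $\Phi$ satisfies
\begin{equation}\label{lim1}
\Phi=G*\Phi^p\quad\text{in }H .
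\end{equation}

Since $2sk>\omega$, we have $r_n^{2s}/|t_n|\to0$. Therefore, at a fixed point $(x,t)$ of the rescaled variables with $x\neq0$, both $\psi$ and $\psi_0$ tend to $|x|^{-\omega}$, while the original time and $\rho_*$ tend to zero. Passing to the limit in \eqref{ya}, and using \eqref{ypos} and Step 1 of the previous proof, we obtain
\begin{equation}\label{lim2}
0\le\Phi\le U,\qquad\big|U-\Phi-|x|^{-\gamma}\big|\le C|x|^{-\mu}\quad\text{in }H .
\end{equation}

Suppose that $\Phi_1$ and $\Phi_2$ both satisfy \eqref{lim1} and \eqref{lim2}. Then $w=|\Phi_1-\Phi_2|$ is bounded by $C|x|^{-\mu}$. Also $w\le\cK_Hw$, because $|\Phi_1^p-\Phi_2^p|\le Vw$. Lemma \ref{lem-weights}(i) gives $w=0$.

So the limit does not depend on the sequence $t_n$. The backward time translates of $\Phi$ also satisfy \eqref{lim1} and \eqref{lim2}, so $\Phi$ does not depend on $t$. Hence $\Phi=I_\alpha*\Phi^p$, and $\Phi$ is bounded and positive. The convergence of $u_n(\cdot,0)$ is uniform in $\R^N$, since $u_n(x,0)\le C(1+|x|)^{-m}+Cr_n^m$.
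\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem-far}]
Let $\partial$ be the identity or one of the derivatives in the statement. We claim that
$$
|\partial G(x,t)|\le C(t^{\sigma-1}+t^\sigma)\rho^{-N-2s}\qquad\text{for }t>0,\ \rho\ge c .
$$
For $s=1$ this follows by differentiating the Gaussian. For $s<1$ we use the bound $K_t(x)\le Ct\rho^{-N-2s}$ of \cite{BG}, valid in every dimension, and the identities
$$
\nabla K_t=-2\pi x\,K_t^{(N+2)},\qquad2st\,\partial_tK_t=-NK_t-x\cdot\nabla K_t .
$$
Here $K^{(N+2)}_t$ is the radial profile of the kernel in dimension $N+2$. The first identity follows by subordination and the second by scaling. For $x\ne0$, $G$ is smooth across $t=0$ if $s=1$, and absolutely continuous in $t$ if $s<1$.

If $z\in Q_{R'}$ and $z'\in H\setminus Q_R$, then $\rho(z-z')\ge c\rho(z')$. The integral of $|\partial G(z-z')|E_{\mu_0}(z')$ over the shell $\rho(z')\asymp2^j$ is therefore at most $C(2^{-jm/2}+2^{-2sj})$, and these bounds are summable.
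\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-axis}]
We consider any smooth radial $\xi$ with compact support in $\{x\ne0\}$, and put $v=\cG\xi$. The operator $\cG$ is covariant under dilations and time translations, and these act smoothly on $\xi$. So the radial function $v$ is smooth for $x\ne0$, and $\partial_t^jv=\cG\partial_t^j\xi$.

\emph{Step 1: the stationary equation.} We use the classical Laplace transform argument of renewal theory; see \cite{St}. Let $\cK_0e=I_\alpha*(Ve)$ act on radial functions $e(x)$. In terms of $l=-\log|x|$ and $\widetilde e=|x|^\gamma e$, the operator $\cK_0$ is convolution with a function $h\ge0$. By \eqref{Lambda},
$$
\widehat h(z):=\int_\R h(l)e^{-zl}\,dl=\frac{\Lambda(\gamma)}{\Lambda(\gamma+z)},\qquad-\gamma<\operatorname{Re}z<N-\alpha-\gamma .
$$
Thus $\widehat h(0)=1$ and $\widehat h'(0)<0$. Since $h$ is a probability density, $|\widehat h|<1$ on the rest of the imaginary axis. By Stirling's formula, $\widehat h=O(|\operatorname{Im}z|^{-\alpha})$ near that axis. So for $\eta$ small, $z=0$ is the only zero of $1-\widehat h$ in the strip $|\operatorname{Re}z|\le\eta$. We also require $2\eta<\min\{\gamma,\mu_0-\gamma,s\}$.

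Take $n_0>1/\alpha$. Shifting the line of integration to $\operatorname{Re}z=-\eta$,
$$
\sum_{n\ge n_0}h^{*n}(l)=\frac1{2\pi i}\int_{\operatorname{Re}z=\eta}\frac{\widehat h(z)^{n_0}}{1-\widehat h(z)}\,e^{zl}\,dz=-\frac1{\widehat h'(0)}+O(e^{-\eta l}),\qquad l\in\R .
$$
Put $e_0=\min\{|x|^{-\gamma-2\eta},|x|^{-\gamma+2\eta}\}$. It follows that, if $|e|\le e_0$,
\begin{equation}\label{renewal}\tag{A}
\sum_{n\ge0}\cK_0^ne=c_0|x|^{-\gamma}\int_{\R^N}e(x')|x'|^{\gamma-N}\,dx'+O(|x|^{-\gamma+\eta}),\qquad c_0>0 .
\end{equation}
Indeed, the first $n_0$ terms are $O(|x|^{-\gamma+\eta})$ by \eqref{Lambda}.

\emph{Step 2: freezing time.} Let $\|\cdot\|$ denote either the $L^1$ or the $L^\infty$ norm in $t\in\R$. Then $\|\cG\xi\|\le\sum_n\cK_0^n(I_\alpha*\|\xi\|)$. By Lemma \ref{lem-weights}(i),
$$
\|v(x,\cdot)\|+\|\partial_tv(x,\cdot)\|\le C|x|^{-\gamma-2\eta}.
$$
For each $t$ we can write $v=\cK_0v+e$, where
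$$
e=G*\xi+\iint G(x-x',\tau)V(x')\big(v(x',t-\tau)-v(x',t)\big)\,dx'd\tau .
$$
The norm of the difference inside the integral is at most $C|x'|^{-\gamma-2\eta}\min\{1,\tau\}$. Applying \eqref{moment} with the exponents $0$ and $2\eta/s$, we get $\|e(x,\cdot)\|\le Ce_0(x)$.

Now $v=\sum_n\cK_0^ne$, and \eqref{renewal} gives the expansion, uniformly in $t$, with
$$
a_\xi(t)=c_0\int e(x',t)|x'|^{\gamma-N}\,dx' .
$$
It also gives $|v|\le C|x|^{-\gamma}$ for $|x|\le1$, and for $|x|\ge1$ this bound is already known. Applying the result to $\partial_t^j\xi$ we obtain the statement about derivatives. Moreover $a_\xi\in L^1(\R)$, and by Fubini's theorem
$$
\int a_\xi\,dt=c_0\int\Big(I_\alpha*\int\xi\,dt\Big)|x'|^{\gamma-N}\,dx' .
$$

\emph{Step 3: nonvanishing.} Take $\xi=\xi_1(x)\xi_2(t/\tau)$, with $\xi_1,\xi_2\ge0$ nontrivial and $\xi_2$ supported in $(-1,0)$. Then $a_\xi=0$ for $t<-\tau$, and $\int a_\xi\,dt=c\tau$ with $c>0$.

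On the other hand, $K_t*\xi_1\le C(1+|x|)^{-N}$ for all $t>0$. So $0\le G*\xi\le C\tau^\sigma e_0$, and \eqref{renewal} gives $0\le a_\xi\le C\tau^\sigma$. Hence
$$
\int_0^\infty a_\xi\,dt\ge c\tau-C\tau^{1+\sigma}>0
$$
for $\tau$ small. A nonzero integrable function on $(0,\infty)$ is not a polynomial, so $a_\xi^{(k)}(t_0)\ne0$ for some $t_0>0$. A time translation and a dilation move $t_0$ to $0$ and the support of $\xi$ into $\{t<-1\}$.
\end{proof}

\end{document}
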